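\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Z{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\BB{\overline{B}}
\def\BI{\overline{B}_I}
\renewcommand{\epsilon}{\varepsilon}

\title{On Waiting Times in the Join-the-Shortest-Queue System with Heavy-Tailed Service}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
For a fixed number of servers under join-the-shortest-queue routing with heavy-tailed service times, even the condition for a finite mean waiting time appears to have been unknown. We find the exact tail asymptotics of the stationary waiting time for Poisson arrivals, regularly varying service times of index $\alpha>1$, any number $s$ of servers and any non-integer load $\rho<s$. The tail has index
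\[\alpha-\frac{1}{1+(s-\lceil\rho\rceil)(\alpha-1)}.\]
With two servers and $\rho<1$, the threshold in $\alpha$ for a finite mean is therefore the golden ratio. The system is not monotone, and we work instead with the conditional independence of the service times, given the history of the queues.
\end{quotation}

\section{Introduction}

Join-the-shortest-queue (JSQ) is the standard rule for sharing work among parallel servers when service times are not known in advance. Each arrival goes to a server with the fewest customers and stays there. If service times are heavy-tailed, a short queue may hide a very long job. This raises two questions. \textit{How heavy is the tail of the stationary waiting time $D$, and when is its mean finite?} And \textit{what has typically happened to a customer who waits a very long time?}

The answers are known for $s$ servers sharing one first-come-first-served queue. Let the service time tail be regularly varying of index $-\alpha$, and let the load $\rho$ lie strictly between the integers $k$ and $k+1$. Whitt \cite{W} conjectured that a long wait is then caused by $s-k$ big jobs. Scheller-Wolf and Vesilo \cite{SV} found the corresponding moment conditions. Foss and Korshunov \cite{FK1,FK2} determined the tail up to constants, with index $(s-k)(\alpha-1)$, and exactly for $s=2$. Blanchet and Murthy \cite{BM} treated $s=2$, $\rho=1$, and recent work \cite{LHS} concerns tail-optimal scheduling for such systems.

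The usual tool for the common queue is the monotonicity of its workload recursion. JSQ has no such property, as Foss stresses in his list of open problems \cite{F}, and much less is known about it. Stability is established in \cite{FC,Br}. Exact asymptotics for exponential service go back to Kingman \cite{K}; see also \cite{FM}. The closest heavy-tailed work is by Bramson, Lu and Prabhakar \cite{BLP}. They study queue lengths when each arrival samples a fixed number of queues and the number of servers tends to infinity. To our knowledge, neither the tail index of $D$ nor the condition for $\E D<\infty$ has been found for JSQ with any fixed $s\ge2$.

We answer both questions for Poisson arrivals at every non-integer load. One step of our proof uses conditioning, as in the approach of Foss and Richards \cite{FR} to dependent subexponential sums. They condition on a $\sigma$-algebra which makes the summands independent, bound the conditional tails on suitable \textit{bounding sets}, and show that the complements of those sets are negligible. Under JSQ the waiting time has the form
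\begin{equation}\label{sum}
D=R+\sigma'_1+\cdots+\sigma'_{m-1}.
\end{equation}
Here $m$ is the length of the shortest queue, $R$ is the remaining service time at its server, and the $\sigma_i'$ are the service times of the customers waiting there. Given the history of the system, the summands are independent. The same conditioning lets us count big jobs at different servers as if they were independent, and this takes the place of monotonicity.

The outcome differs from that for the random sums of \cite{FR}, because the term $R$ dominates. Suppose that $M=s-k-1\ge1$. A job of size about $x$ blocks one server. Customers join that server only when every other queue is at least as long, so the number trapped there is the \textit{record} length of the shortest queue over a period of order $x$. A record of height $z$ needs $M$ further jobs of size about $z$ in service together. This happens at a rate of about $z^{-\kappa}$, where $\kappa=1+M(\alpha-1)$. Hence about $x^{1/\kappa}$ customers are trapped, and $\P(D>x)$ is about $x^{1/\kappa-\alpha}$. We prove this and identify the constant.

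Several ingredients come from elsewhere. The observation that $k+1$ unblocked servers can carry the load underlies \cite{W,SV,FK2}. The slow growth of a queue behind a long job is central to \cite{BLP}. Comparison of each server with a renewal process appears in \cite{GG}, the truncation estimate we use in \cite{RS}, and the computation of constants from overlapping big jumps in \cite{ZBM}.

Section 2 contains the assumptions and the main result, which is deduced there from two further propositions. These are proved in Section 3, where we construct the bounding sets, and in Section 4, where we study a blocked server. Section 5 gives examples. Section 6 treats the remaining loads $s-1<\rho<s$, for which the formula is different. Notation and standard facts are collected in Section 7.

\section{Assumptions, Results and Proof of the Main Asymptotics}

We make the following assumptions.
\begin{enumerate}
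\item[(A1)] There are $s\ge2$ servers, each serving its own queue in order of arrival. Customers arrive in a Poisson process of rate $\rho$. Each joins a queue with the fewest customers, counting those in service, and ties are broken uniformly at random.
\item[(A2)] Service times are positive, i.i.d.\ with mean $1$, and independent of the arrivals. Their tail $\BB$ is regularly varying of index $-\alpha$, where $\alpha>1$.
\item[(A3)] $\rho<s$, and $\rho$ is not an integer.
\end{enumerate}
Put
\[k=\lfloor\rho\rfloor,\quad M=s-1-k,\quad \gamma=\alpha-1,\quad \kappa=1+M\gamma,\quad \BI(x)=\int_x^\infty\BB(u)\,du.\]
Thus $M$ is the number of \textit{spare} servers, which can be lost without overloading the rest. We write $Q_i(t)$ for the number of customers at server $i$, and $m(t)=\min_iQ_i(t)$. The number of arrivals in $(u,v]$ is $A(u,v]$.

\begin{remark}
The unit mean only fixes the time scale. Under these assumptions the system is positive Harris recurrent \cite{FC,Br}, and it regenerates whenever it empties. Unless stated otherwise, we use the stationary version on the whole time axis.
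\end{remark}

\begin{remark}\label{reveal}
Routing does not use service times, so we may draw each of them at the moment the service starts. We call a service a \textit{job}, and its duration its \textit{size}. Let $\FF_t$ be the history up to time $t$, including the sizes of all jobs started by then. After any stopping time, the sizes drawn successively in the system, or at a given server, are i.i.d.\ and independent of the past.

Poisson arrivals see time averages, so $D$ is distributed as the wait of a customer added at time $0$. Let $\GG$ be generated by $\FF_0$ and this customer's choice of server. Then \eqref{sum} holds with $m=m(0)$, where $D=R=0$ if $m=0$. The pair $(m,R)$ is $\GG$-measurable and, given $\GG$, the $\sigma'_i$ are i.i.d.\ with tail $\BB$.
\end{remark}

Suppose now that $M\ge1$, and define
\[\nu(z)=\frac{\rho^M\,\BB(z)\,\BI(z)^{M-1}}{(M-1)!},\qquad y(x)=(\rho-k)\inf\{z:\nu(z)\le1/x\}.\]
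The function $\nu$ is regularly varying of index $-\kappa$. Hence $y$ is regularly varying of index $1/\kappa<1$ and, for $w>0$,
\begin{equation}\label{scale}
x\,\nu\Bigl(\frac{w\,y(x)}{\rho-k}\Bigr)\to w^{-\kappa},\qquad x\,\BI(y(x))^M\asymp y(x).
\end{equation}

The constant in our result comes from a record process. For $r,v\ge0$ let
\[\Phi_v(r)=\max\{r,\ (r+v)/s\}.\]
This is non-decreasing and $1$-Lipschitz in each variable, and $\Phi_v(r)=r$ when $v\le r$. Take a Poisson process of points $(t_i,v_i)$ in $(0,\infty)^2$ with intensity $dt\,\kappa v^{-\kappa-1}dv$. Starting from $0$, apply in time order the maps $\Phi_{v_i}$ with $t_i\le t$ and $v_i>\eta$, and call the result $r_\eta(t)$.

If we start from $\eta$ instead of $0$, points with $v_i\le\eta$ have no effect. It follows that $r_\eta\le r_{\eta'}\le r_\eta+\eta$ for $\eta'<\eta$, so the limit $r(t)=\lim_{\eta\downarrow0}r_\eta(t)$ exists. By scaling, $r(t)$ has the law of $t^{1/\kappa}r(1)$. If $V=\max\{v_i:t_i\le1\}$, then $V/s\le r(1)\le V/(s-1)$, and so
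\begin{equation}\label{bracket}
\frac{\Gamma(1-1/\kappa)}{s}\le\E\,r(1)\le\frac{\Gamma(1-1/\kappa)}{s-1}.
\end{equation}

Our main result is the following.

\begin{proposition}\label{main}
Let (A1)--(A3) hold, with $\rho<s-1$. Then
\[\P(D>x)\sim\frac{\Gamma(1+1/\kappa)\,\Gamma(\alpha-1/\kappa)}{\Gamma(\alpha)}\;\E\,r(1)\;y(x)\,\BB(x).\]
\end{proposition}

\begin{remark}\label{moments}
Proposition \ref{heavy} gives the exact asymptotics for $s-1<\rho<s$, where $\kappa=1$. Together the two results show that, at every non-integer load, the tail of $D$ is regularly varying of index $-(\alpha-1/\kappa)$. Hence $\E D^p$ is finite for $0<p<\alpha-1/\kappa$ and infinite for $p>\alpha-1/\kappa$. We do not treat integer loads or non-Poisson arrivals.
\end{remark}

The proof needs a bound on the shortest queue and a limit theorem for the records.

\begin{proposition}\label{short}
Let (A1)--(A3) hold. For every $K>0$ there is a constant $C$ such that, for all $x,z\ge1$,
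\begin{align}
\P(m>z)&\le C\,\BI(z)^{M+1},\label{short1}\\
\P(m>z,\ R>x)&\le C\,\BI(x)\,\BI(z)^M+Cz^{-K}.\label{short2}
\end{align}
\end{proposition}

By the \textit{blocked system} we mean the system started at time $0$ from a fixed finite state, except that server $1$ holds a job which never ends.

\begin{proposition}\label{block}
Let (A1)--(A3) hold, with $\rho<s-1$. In the blocked system, for every initial state and every $t>0$, the ratio $Q_1(tx)/y(x)$ converges in distribution to $r(t)$ as $x\to\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{main}]
Write $y=y(x)$ and $\psi(x)=y(x)\BB(x)$, and fix $\eta\in(0,1)$. Conditioning on $\GG$, and using \eqref{sumbound} and \eqref{short1}, we obtain
\begin{align*}
\P(\sigma_1'+\cdots+\sigma'_{m-1}>\eta x)&\le\P(m>\eta x/2)+C\,\BB(x)\,\E\min(m,x)\\
&\le\BB(x)\,x^{(1-M\gamma)^++o(1)}.
\end{align*}
This is $o(\psi(x))$, because $(1-M\gamma)^+<1/(1+M\gamma)$. Therefore
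\[\P(R>x)\le\P(D>x)\le\P(R>(1-\eta)x)+o(\psi(x)).\]
Since $\psi$ is regularly varying and $\eta$ is arbitrary, it is enough to prove the result for $R$.

Fix $L\ge1$, and take $K>\kappa\alpha$ in \eqref{short2}. By \eqref{scale},
\begin{equation}\label{high}
\limsup_{x\to\infty}\frac{\P(R>x,\ m>Ly)}{\psi(x)}\le CL^{-M\gamma},
\end{equation}
where $C$ does not depend on $L$.

Next, assign each customer with $R>x$ and $m\le Ly$ to the job in progress at the server it joins. By the exchange formula of Section 7, $\P(R>x,\ m\le Ly)$ is the mean number of customers assigned to a typical job. Let this job start at time $0$ at server $1$ and have size $\sigma$. Until time $\sigma$ the system agrees with a blocked system which is independent of $\sigma$, and whose random initial state does not depend on $x$. Each customer who joins server $1$ finds one more customer there than the previous one did. The number assigned is thus zero if $\sigma\le x$, and otherwise is almost surely
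\[\bigl(\min\{Q_1(\sigma-x),\ \lfloor Ly\rfloor+1\}-Q_1(0)\bigr)^+.\]

Put $\sigma=wx$ with $w>1$. By Proposition \ref{block} and bounded convergence, the mean of this number, divided by $y$, tends to $\E\min\{(w-1)^{1/\kappa}r(1),L\}$. The mean is monotone in $w$ and the limit is continuous, so the convergence is locally uniform. Given $\sigma>x$, the law of $\sigma/x$ tends to the law with density $\alpha w^{-\alpha-1}$ on $(1,\infty)$. Hence
\[\frac{\P(R>x,\ m\le Ly)}{\psi(x)}\to\int_1^\infty\E\min\{(w-1)^{1/\kappa}r(1),L\}\,\alpha w^{-\alpha-1}dw.\]
Now let $L\to\infty$, and use \eqref{high} together with
\[\int_1^\infty(w-1)^{1/\kappa}\alpha w^{-\alpha-1}dw=\frac{\Gamma(1+1/\kappa)\,\Gamma(\alpha-1/\kappa)}{\Gamma(\alpha)}.\qedhere\]
\end{proof}

\section{The Bounding Sets}

We first bound the chance of several big jobs, and then show that only big jobs can make the shortest queue long. The first three lemmas apply both to the stationary system and, after time $0$, to the blocked system.

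For a function $f$ with values in $[0,\infty]$, say that a job \textit{exceeds} $f$ if its size is greater than the value of $f$ at its starting time. Put
\[\lambda(f)=\sum_{n\in\Z}\BB\Bigl(\inf_{[n,n+1]}f\Bigr).\]

\begin{lemma}\label{big}
There is a constant $C_0$ such that, for any $f_1,\ldots,f_j$, the mean number of $j$-tuples of distinct jobs in which the $l$th job exceeds $f_l$, for each $l$, is at most $j!\,C_0^j\,\lambda(f_1)\cdots\lambda(f_j)$.
\end{lemma}

\begin{proof}
Let $\theta$ be a stopping time. Consecutive starts at one server are separated by at least the size of the earlier job. So, given $\FF_\theta$, the mean number of jobs which start after $\theta$ and within $[n,n+1]$ is at most
\[C_0=s\sum_{i\ge0}\P(\sigma_1+\cdots+\sigma_i\le1)<\infty,\]
where the $\sigma_i$ are i.i.d.\ service times. The starting time of a job is determined before its size is drawn. Hence the conditional mean number of jobs which start after $\theta$ and exceed $f$ is at most $C_0\lambda(f)$.

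Fix the order in which the $j$ jobs start. Apply this bound to the last job, with $\theta$ the starting time of the one before, and continue backwards. Then sum over the $j!$ orders.
\end{proof}

\begin{definition}
An interval of length $\Delta$ is \emph{$(\delta,\epsilon)$-regular} if, for every subinterval $(u,v]$,
\begin{enumerate}
\item[(i)] $|A(u,v]-\rho(v-u)|\le\delta\Delta$;
\item[(ii)] at each server, the number of completions in $(u,v]$ is within $\delta\Delta$ of the time spent in $(u,v]$ on jobs of size at most $\epsilon\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{regular}
Fix $\delta\in(0,1)$ and $K>0$. For every sufficiently small $\epsilon>0$, a given interval of length $\Delta$ is $(\delta,\epsilon)$-regular with probability $1-O(\Delta^{-K})$. This holds uniformly in the history up to its left endpoint.
\end{lemma}

\begin{proof}
Condition (i) fails with exponentially small probability. For (ii), fix a server, and call a job short if its size is at most $\epsilon\Delta$. The short jobs started there after the left endpoint have i.i.d.\ sizes, with mean tending to $1$. Fix $p\in(1,\min(\alpha,2))$. The variance of these sizes is $O(\Delta^{2-p})$, so their partial sums $P_n$ satisfy, by \eqref{bennett},
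\[\P\Bigl(\max_{n\le3\Delta}|P_n-n|>\delta\Delta/4\Bigr)=O\bigl(\Delta^{-(p-1)\delta/(8\epsilon)}\bigr).\]
This is $O(\Delta^{-K})$ for small $\epsilon$.

Outside this event, fewer than $3\Delta$ short jobs start in the interval. Those which both start and end in $(u,v]$ are consecutive among the short jobs, so their number is within $\delta\Delta/2$ of their total size. Other short jobs take up at most $2\epsilon\Delta$ of $(u,v]$, and there are at most $1+1/\epsilon$ other completions. This gives (ii) when $\epsilon\le\delta/8$ and $\Delta$ is large.
\end{proof}

Call a set of servers \textit{$e$-steady} on an interval if, on every subinterval $(u,v]$, we have $|A(u,v]-\rho(v-u)|\le e$, and the number of completions at each server of the set is within $e$ of its busy time. Inside a $(\delta,\epsilon)$-regular interval of length $\Delta$, a set is $\delta\Delta$-steady for as long as it serves no job longer than $\epsilon\Delta$.

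The next lemma is deterministic. It assumes nothing about the servers outside the set.

\begin{lemma}\label{drain}
Let $S$ be a set of $n>\rho$ servers which is $e$-steady on $[t_0,t_1]$, with $e\ge1$. Put $g=1-\rho/n$, $\Delta=t_1-t_0$ and $H(t)=\max_{i\in S}Q_i(t)$. Then
\begin{equation}\label{step}
H(t_1)\le\max\{H(t_0)-g\Delta+4e,\ \rho\Delta+2e\}.
\end{equation}
Also $H(t)\le H(t_0)+Ce$ throughout $[t_0,t_1]$, where $C$ depends only on $s$ and $\rho$.
\end{lemma}

\begin{proof}
Suppose that $i\in S$ and $Q_i(t_1)>\rho\Delta+2e$. There are at most $\rho\Delta+e$ arrivals, so server $i$ was busy throughout. If no customer joined it, then $Q_i(t_1)\le H(t_0)-\Delta+e$.

Otherwise let $u$ be the last time a customer joined it. Just before $u$ every queue had length at least $Q_i(u)-1\ge Q_i(t_1)-1>\rho\Delta+e$. So all servers of $S$ were busy on $[t_0,u)$. Counting their customers gives
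\[n(Q_i(u)-1)\le nH(t_0)-ng(u-t_0)+(n+1)e.\]
Since $Q_i(t_1)\le Q_i(u)-(t_1-u)+e$, we obtain \eqref{step}.

For the last claim, apply \eqref{step} to consecutive intervals of length $4e/g$. Within each of them, $H$ rises by at most $4\rho e/g+e$.
\end{proof}

Given a constant $c$, call a job \textit{$(z,t)$-large} if it starts at a time $u\le t$ and its size exceeds $c(z+t-u)$.

\begin{lemma}\label{back}
For every $K>0$ there are $c\in(0,1/2)$ and events $E(z,t)$, of probability $1-O(z^{-K})$ uniformly in $t$, with the following property. On $E(z,t)$, every set $S$ of more than $\rho$ servers which has had no $(z,t)$-large job satisfies $\max_{i\in S}Q_i(t)\le z$.

The same holds in the blocked system for $t\ge0$, $S\subset\{2,\ldots,s\}$ and all large $z$.
\end{lemma}

\begin{proof}
We may assume that $z$ is large. Let $g=1-\rho/(k+1)$ and $\delta=g/8$, and take $\epsilon$ from Lemma \ref{regular}. Put
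\[\Delta_j=\frac{z}{\rho+1}\Bigl(1+\frac{g}{2(\rho+1)}\Bigr)^j,\qquad t_0=t,\qquad t_{j+1}=t_j-\Delta_j.\]
Let $E(z,t)$ be the event that all the intervals $[t_{j+1},t_j]$ are $(\delta,\epsilon)$-regular. Its complement has probability $O(\sum_j\Delta_j^{-K})=O(z^{-K})$.

We have $z+t-t_{j+1}\le C\Delta_j$. A job of size $\sigma>\epsilon\Delta_j$ which is served during $[t_{j+1},t_j]$ starts at a time $u\ge t_{j+1}-\sigma$, so $z+t-u\le(C/\epsilon+1)\sigma$. It is therefore $(z,t)$-large if $c$ is small enough. Hence, on $E(z,t)$, the set $S$ is $\delta\Delta_j$-steady on $[t_{j+1},t_j]$, and \eqref{step} gives
\[H(t_j)\le\max\{H(t_{j+1})-g\Delta_j/2,\ (\rho+1)\Delta_j\}.\]
Now $(\rho+1)\Delta_{j+1}-g\Delta_j/2=(\rho+1)\Delta_j$. So the inequality $H(t_j)\le(\rho+1)\Delta_j$ passes from $j+1$ to $j$. By stationarity its probability tends to one as $j\to\infty$, so almost surely it holds for some $j$. It then holds for $j=0$, as required.

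In the blocked system, stop at the last $j$ with $t_j\ge0$, and require $[0,\Delta_j]$ to be regular in place of the remaining intervals. Then $H(t_j)\le H(0)+A(0,\Delta_j]\le(\rho+1)\Delta_j$ for large $z$, which starts the induction. The jobs initially in service in $S$ are shorter than $\epsilon\Delta_0$ for large $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Suppose that $E(z,0)$ occurs and $m(0)>z$. By Lemma \ref{back}, every set of $k+1$ servers has had a $(z,0)$-large job. So there are at least $s-k=M+1$ such jobs. If also $R>x$, at least $M$ of them differ from the job in progress at the chosen server, which started at some $u\le0$ and has size greater than $x-u$.

For the functions $c(z-u)$ and $x-u$, both taken to be infinite for $u>0$, the quantity $\lambda$ is $O(\BI(z))$ and $O(\BI(x))$ respectively. Lemma \ref{big} now gives \eqref{short2}. It also gives \eqref{short1}, on taking $K>(M+1)\gamma$.
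\end{proof}

\section{The Queue at a Blocked Server}

We begin with a deterministic description of a period of overload.

\begin{lemma}\label{fill}
Suppose that on $[t_0,t_1]$ server $1$ and $M$ other servers complete no jobs, while the remaining $k$ servers are $e$-steady, with $e\ge1$. Let $Q_1(t_0)=r$, and $Q_i(t_0)\le e$ for $i\ge2$. Put
\[v=(\rho-k)(t_1-t_0),\qquad \ell=\min\Bigl\{\frac{v}{s-1},\ \frac{r+v}{s}\Bigr\}.\]
Then $Q_1(t_1)=\Phi_v(r)+O(e)$, and $Q_i(t_1)=\ell+O(e)$ for $i\ge2$. The constants depend only on $s$.
\end{lemma}

\begin{proof}
Let $\mu(u)$ be the maximum of $m$ over $[t_0,u]$. A queue grows only when it is shortest, so
\begin{equation}\label{cap}
Q_i(u)\le\mu(u)+e\quad(i\ge2),\qquad 0\le Q_1(u)-\max\{r,\mu(u)\}\le1.
\end{equation}
Put $f(a)=(s-1)a+\max(r,a)$. Then $f$ has slope at least $1$, $f(\ell)=r+v$, and $\max(r,\ell)=\Phi_v(r)$. At time $t_1$ there are at least $r+v-O(e)$ customers. By \eqref{cap}, it follows that $\mu(t_1)\ge\ell-O(e)$.

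We claim that $\mu(u)=O(e)$ whenever one of the $k$ working servers is idle at time $u$. Put $a=\mu(u)$, and suppose $a>0$. Since the moment when $m$ last left the value $a$, the blocked queues have had length at least $a>m$, so every arrival has gone to a working server. The working servers held at least $ka-1$ customers at that moment. As $\rho>k$, they hold at least $ka-O(e)$ at time $u$. But one of them is empty, so by \eqref{cap} they hold at most $(k-1)(a+e)$. The claim follows.

Now choose $u$ with $m(u)=\mu(t_1)$. At this time there are at least $f(\mu(t_1))$ customers. Let $u_0\le u$ be the last time at which a working server was idle, or $t_0$ if there is none. By the claim and \eqref{cap}, there are $r+O(e)$ customers at $u_0$. All $k$ working servers are busy on $(u_0,u]$, so there are at most $r+v+O(e)$ customers at $u$. Hence $\mu(t_1)=\ell+O(e)$.

The upper bounds now follow from \eqref{cap}. The lower bounds follow from these and the count of customers at $t_1$.
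\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Call servers $2,\ldots,s$ \textit{active}, and write $y=y(x)$. Number the jobs started after time $0$ in order, and let $\sigma_1,\sigma_2,\ldots$ be their i.i.d.\ sizes. Fix $\eta\in(0,1)$, $L\ge1$ and a small $\delta>0$. We shall let $x\to\infty$, $\delta\to0$, $L\to\infty$ and $\eta\to0$, in that order. Put
\[z=\eta y,\qquad\Lambda=4sL,\qquad\Delta=2\Bigl(\frac{\Lambda}{\rho}+\frac{L}{\rho-k}+2\Bigr)y.\]
The constants in terms $O(\delta y)$ below depend only on $s$ and $\rho$.

\textit{Step 1: the bounding set.} Take $K>\kappa$ in Lemmas \ref{regular} and \ref{back}, so that $xy^{-K}\to0$. By a union bound, the following hold within $[0,3tx]$ with probability tending to one.
\begin{enumerate}
\item[(a)] The events $E(z,u)$, $u\in z\Z$, and $E(\delta y,u)$, $u\in\delta y\Z$, all occur. The number of arrivals in each cell of these two grids is at most $\rho+1$ times its length.
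\item[(b)] The intervals of length $\Delta$ with endpoints in $(\Delta/2)\Z$ are $(\delta y/\Delta,\epsilon)$-regular, where $\epsilon$ is fixed and so small that $\epsilon\Delta<cz$.
\item[(c)] At most $4\rho tx$ jobs start.
\end{enumerate}
By (b), at most $2s(d+y)$ jobs start in any period of length $d$. We also require:
\begin{enumerate}
\item[(d)] No point $u\in z\Z\cap[0,3tx]$ has $M$ jobs which are $(z,u)$-large, one of them started before $u-Ly$.
\end{enumerate}
By Lemma \ref{big}, (d) fails with probability at most $C(tx/z)\BI(z)^{M-1}\BI(Ly)$. By \eqref{scale}, the upper limit of this is $O(L^{-\gamma})$ for fixed $\eta$ and $t$.

\textit{Step 2: clusters.} A \textit{cluster} is a set of $M$ jobs, numbered $n_1<\cdots<n_M\le4\rho tx$, with $n_M-n_1\le\Lambda y$ and all sizes greater than $cz$. Its \textit{volume} is
\[v=(\rho-k)\min_{l\le M}\Bigl(\sigma_{n_l}-\frac{n_M-n_l}{\rho}\Bigr)^+.\]
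The mean number of clusters is $O(x\,y^{M-1}\BB(y)^M)$, which is bounded by \eqref{scale}. For any fixed $c'>0$ we have $\sum_n\BB(c'(y+|n-n_1|))=O(\BI(y))\to0$. So, with probability tending to one:
\begin{enumerate}
\item[(e)] For no cluster is there a job $n$ outside it with $\sigma_n>c'(y+|n-n_1|)$.
\end{enumerate}

Let $w\ge\eta$ and $0<t'\le4t$, and put $\zeta=wy/(\rho-k)$. Note that $\zeta>cz$. The mean number of clusters with $n_M\le\rho t'x$ and $v>wy$ is asymptotic to
\[\frac{\rho t'x\,\BB(\zeta)}{(M-1)!}\Bigl(\sum_{1\le j\le\Lambda y}\BB(\zeta+j/\rho)\Bigr)^{M-1}.\]
By \eqref{scale}, this tends to
\begin{equation}\label{mean}
t'w^{-\kappa}\Bigl[1-\Bigl(1+\frac{(\rho-k)\Lambda}{\rho w}\Bigr)^{-\gamma}\Bigr]^{M-1}.
\end{equation}
Disjoint $M$-tuples of jobs are independent. Summed over pairs of distinct overlapping tuples, the probability that both are clusters is $O(\BI(y))$. Summed over all overlapping pairs, the product of the two probabilities is $O(y/x)$. By the Chen--Stein theorem (Section 7), the points $(n_M/(\rho x),\,v/y)$ with $v>\eta y$ therefore converge to a Poisson process with mean function \eqref{mean}. As $L\to\infty$, this mean function tends to $t'w^{-\kappa}$.

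In particular, outside an event whose probability has upper limit at most $4tL^{-\kappa}$:
\begin{enumerate}
\item[(f)] Every cluster has $v\le Ly$.
\end{enumerate}
From now on we assume (a)--(f), and consider clusters whose first job starts by time $2tx$. Let $a_l$ be the starting time of job $n_l$, and call $[a_1,a_1+\Delta/2]$ the \textit{window} of the cluster. Each window lies in one of the intervals of (b).

Choose $c'$ small, and use the bound $2s(d+y)$ to convert times into job numbers. Then (e) has three consequences. First, the only jobs longer than $\epsilon\Delta$ at active servers during a window are those of its cluster. Secondly, distinct clusters have disjoint windows. Thirdly, no job is $(\delta y,u)$-large at the last point $u\in\delta y\Z$ before $a_1$. By the third of these, (a) and Lemma \ref{back}, all active queues have length $O(\delta y)$ at time $a_1$.

Outside the windows we have
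\begin{equation}\label{outside}
m(u)\le(\rho+2)z,\qquad u\le2tx.
\end{equation}
Indeed, if $m(u)>(\rho+2)z$, then $m(u')>z$ at the last point $u'\le u$ of $z\Z$. By Lemma \ref{back}, at least $M$ of the $M+k$ active servers have had a $(z,u')$-large job. By (d), these jobs started in $[u'-Ly,u']$. They thus form a cluster, and its window contains $u$.

\textit{Step 3: the effect of one cluster.} Put $r=Q_1(a_1)$. Until job $n_M$ starts, at least $k+1$ active servers receive no job of the cluster. Lemma \ref{drain}, applied to these, gives $m=O(\delta y)$. Arrivals join only shortest queues, so all active queues remain $O(\delta y)$, and $Q_1=r+O(\delta y)$. The number of starts since $a_1$ then equals the number of arrivals up to $O(\delta y)$. Hence $a_M$ lies in the window, and
\[a_M-a_l=(n_M-n_l)/\rho+O(\delta y).\]

The $M$ jobs are in service together for a time $Z=\min_l(a_l+\sigma_{n_l}-a_M)^+$, and so $(\rho-k)Z=v+O(\delta y)$. By (f), the time $a_M+Z$ lies in the window. By Lemma \ref{fill}, at that time $Q_1=\Phi_v(r)+O(\delta y)$, and every active queue has length at most $\Phi_v(r)+O(\delta y)$. This is also true if $Z=0$.

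For the rest of the window, at least $k+1$ active servers are free of the jobs of the cluster. By Lemma \ref{drain}, $m$ stays below $\Phi_v(r)+O(\delta y)$. So, over the whole window, $Q_1$ moves from $r$ to $\Phi_v(r)+O(\delta y)$.

\textit{Step 4: passage to the limit.} The number $N$ of clusters is tight, and its law does not depend on $\delta$. By Step 3, (f) and \eqref{outside}, $Q_1(2tx)=O(y)$ in probability. No other queue can exceed both $Q_1+1$ and its own initial length. Since $y=o(x)$, the number of jobs started by time $u$ is $\rho u+o(x)$ in probability, uniformly in $u\le2tx$. The mean number of clusters with $n_M=\rho tx+o(x)$ tends to zero. So, with probability tending to one, $tx$ lies in no window, and the windows before it are those with $n_M\le\rho tx$.

Starting from $0$, apply in order the maps $\Phi_v$ for the clusters with $n_M\le\rho tx$ and $v>\eta y$, and call the result $\tilde r$. Then
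\[\tilde r-O(N\delta y)\le Q_1(tx)\le\tilde r+(\rho+3)\eta y+O(N\delta y).\]
The lower bound follows from Step 3 and the monotonicity and Lipschitz property of $\Phi$. For the upper bound, start the recursion from $(\rho+3)\eta y$. Clusters with $v\le\eta y$ then have no effect, and by \eqref{outside} neither do arrivals between windows.

By Step 2 and the continuous mapping theorem, $\tilde r/y$ converges in distribution to $r_\eta(t)$ as $x\to\infty$ and then $L\to\infty$. Taking the limits in the stated order completes the proof.
\end{proof}

\section{Examples}

In both examples $\BB(x)\sim Ax^{-\alpha}$ for a constant $A>0$.

\subsection{Example 1}
Let $s=2$ and $\rho<1$. Then $M=1$, $\kappa=\alpha$ and $y(x)\sim\rho(\rho Ax)^{1/\alpha}$. Proposition \ref{main} gives
\[\P(D>x)\sim(\rho A)^{1+1/\alpha}\,\frac{\Gamma(1+1/\alpha)\,\Gamma(\alpha-1/\alpha)}{\Gamma(\alpha)}\;\E\,r(1)\;x^{-(\alpha-1/\alpha)}.\]
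Hence $\E D<\infty$ if and only if $\alpha>(1+\sqrt5)/2$.

Under random routing each server is an $M/G/1$ queue, and the condition is $\alpha>2$. With a common queue it is $\alpha>3/2$ \cite{SV,FK1}. So for $3/2<\alpha\le(1+\sqrt5)/2$ the mean wait is finite with a common queue but infinite under JSQ, however light the load.

\subsection{Example 2}
For general $s$, the tail indices under random routing, JSQ and a common queue are, respectively,
\[\gamma,\qquad\gamma+\frac{M\gamma}{1+M\gamma},\qquad\gamma+M\gamma.\]
They are distinct as soon as there is a spare server. Each further spare server adds $\gamma$ to the last index, while the JSQ index always stays below $\alpha$.

The mean wait under JSQ is finite if and only if
\[\alpha>1+\frac{2}{1+\sqrt{1+4M}}.\]
The threshold for a common queue is $1+1/(M+1)$. As $\alpha\downarrow1$, JSQ thus needs about $(\alpha-1)^{-2}$ spare servers for a finite mean, where a common queue needs about $(\alpha-1)^{-1}$.

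\section{Systems with No Spare Server}

When $s-1<\rho<s$, one big job overloads the system by itself. Long waits then occur at every server, and the second part of \eqref{sum} is no longer negligible.

\begin{proposition}\label{heavy}
Let (A1)--(A3) hold, with $\rho>s-1$, and put $\omega=(\rho-s+1)/s$. Then
\[\P(D>x)\sim\frac{\omega}{1-\omega}\,\BI(x)+\Bigl(\frac{\rho}{s-\rho}-\frac{\omega}{1-\omega}\Bigr)\BI(x/\omega).\]
\end{proposition}

\begin{proof}
Take $K>\gamma$ in Lemma \ref{back}. If $E(x/4,0)$ occurs and no job is $(x/4,0)$-large, then $m\le x/4$. Also $R\le x/4$, because $c<1/2$. By \eqref{sum} and \eqref{sumbound}, this case contributes at most $C\BB(x)\E\min(m,x)=o(\BI(x))$ to $\P(D>x)$.

Fix $L>1$, and let $J$ count the jobs started in $[-Lx,0]$ with size in $(cx/4,Lx]$. By Lemma \ref{big}, the probability of an $(x/4,0)$-large job not counted by $J$ is at most $C\BI(Lx)$, with $C$ independent of $L$. The same lemma gives $\E J(J-1)=O(\BI(x)^2)$. Hence
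\begin{equation}\label{one}
\P(D>x)=\E[J;\,D>x]+O(\BI(Lx))+o(\BI(x)).
\end{equation}
Let a typical job start at time $0$ at server $1$ and have size $\sigma=wx$. Let $N$ count the customers who arrive in $(0,Lx]$ and wait longer than $x$. By the exchange formula, $\E[J;D>x]=\E[N;\ c/4<w\le L]$.

The following estimates hold in probability, uniformly in $w\in(c/4,L]$. For any $\delta>0$ and all small $\epsilon$, with probability tending to one, $[0,3Lx]$ is $(\delta,\epsilon)$-regular and no other job longer than $\epsilon x$ is served in it. Lemma \ref{fill}, with $M=0$, then shows that every queue has length $\omega u+o(x)$ at times $u\le\sigma$.

For $u>\sigma$, put $g=1-\rho/s$. Applying \eqref{step} on consecutive intervals of length $\sqrt\delta\,x$, and letting $\delta\to0$, bounds every queue by $(\omega\sigma-g(u-\sigma))^++o(x)$. The total number of customers is at least $s(\omega\sigma-g(u-\sigma))-o(x)$. So every queue has length $(\omega\sigma-g(u-\sigma))^++o(x)$.

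By regularity, a customer who finds $j$ others at its server waits $j+o(x)$, plus $\sigma-u$ if it joins server $1$ at a time $u<\sigma$. Before time $\sigma$, customers join server $1$ at rate $\omega$ and the other servers at total rate $\rho-\omega$, up to errors $o(x)$ in the counts. Therefore $N/x\to n_L(w)$, where $n_L(w)$ increases, as $L\to\infty$, to
\begin{align*}
n(w)&=\omega\min\Bigl\{w,\frac{(w-1)^+}{1-\omega}\Bigr\}+(\rho-\omega)\Bigl(w-\frac1\omega\Bigr)^++\frac{\rho\,(\omega w-1)^+}{g}\\
&=\frac{\omega}{1-\omega}(w-1)^++\Bigl(\frac{\rho}{s-\rho}-\frac{\omega}{1-\omega}\Bigr)\Bigl(w-\frac1\omega\Bigr)^+.
\end{align*}
The three terms in the first line count customers behind the big job, customers joining other servers while it lasts, and customers arriving after it ends.

Since $N\le A(0,Lx]$, the means converge too, and
\[\frac{\E[J;D>x]}{x\BB(x)}\to\int_1^Ln_L(w)\,\alpha w^{-\alpha-1}dw.\]
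Let $L\to\infty$ in \eqref{one}. It remains to note that, for $a\ge1$,
\[x\BB(x)\int_1^\infty(w-a)^+\alpha w^{-\alpha-1}dw\sim\BI(ax).\qedhere\]
\end{proof}

\section{Notation and Standard Facts}

\subsection{Notation}
Unspecified limits are taken as $x\to\infty$. For positive functions, $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$. We write $a^+=\max(a,0)$. The constant $C$ may change from line to line, and $\Gamma$ is the gamma function.

\subsection{Standard facts}
A positive function $f$ is regularly varying of index $\beta$ if $f(ax)/f(x)\to a^\beta$ for every $a>0$. We use the basic theory from \cite{BGT}, in particular Karamata's relation $\BI(x)\sim x\BB(x)/\gamma$.

Let $X_1,\ldots,X_n$ be independent and centred, with $|X_i|\le h$ and total variance at most $V$. The maximal form of Bennett's inequality \cite{Fr} gives
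\begin{equation}\label{bennett}
\P\Bigl(\max_{j\le n}|X_1+\cdots+X_j|\ge a\Bigr)\le2\Bigl(\frac{3V}{ah}\Bigr)^{a/h}.
\end{equation}
It follows that, for $\eta\in(0,1)$ and i.i.d.\ service times,
\begin{equation}\label{sumbound}
\P(\sigma_1+\cdots+\sigma_n>\eta x)\le Cn\BB(x),\qquad1\le n\le\eta x/2.
\end{equation}
To see this, truncate at $\epsilon x$, which costs $n\BB(\epsilon x)$. For $p\in(1,\min(\alpha,2))$, \eqref{bennett} bounds the remaining probability by $C(nx^{-p})^{\eta/(2\epsilon)}$. This is $O(n\BB(x))$ when $\epsilon$ is small.

Arrivals and service starts are jointly stationary point processes with the same intensity $\rho$. Suppose that customers and jobs are linked by a rule which is invariant under time shifts. The exchange formula of Palm calculus \cite{BB} then says that the mean number of jobs linked to a typical customer equals the mean number of customers linked to a typical job. By Remark \ref{reveal}, the size of a typical job has tail $\BB$. It is independent of the state in which the job starts, and of later arrivals and sizes.

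Finally, we use the Chen--Stein theorem \cite{AGG} in the following form. Consider finitely many indicators, each independent of all those outside a given neighbourhood of it. Their joint law is within $4(b_1+b_2)$, in total variation, of that of independent Poisson variables with the same means. Here $b_1$ is the sum of products of means over neighbouring pairs, and $b_2$ is the sum of means of products over distinct neighbouring pairs.

\begin{thebibliography}{99}

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, Ann. Probab. 17 (1989) 9--25.

\bibitem{BB} F. Baccelli and P. Br\'emaud, Elements of Queueing Theory, 2nd ed., Springer, 2003.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, Regular Variation, Cambridge University Press, 1987.

\bibitem{BM} J. Blanchet and K. Murthy, Tail asymptotics for delay in a half-loaded GI/GI/2 queue with heavy-tailed job sizes, arXiv:1502.04431.

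\bibitem{Br} M. Bramson, Stability of join the shortest queue networks, Ann. Appl. Probab. 21 (2011) 1568--1625.

\bibitem{BLP} M. Bramson, Y. Lu and B. Prabhakar, Decay of tails at equilibrium for FIFO join the shortest queue networks, Ann. Appl. Probab. 23 (2013) 1841--1878.

\bibitem{FM} R. D. Foley and D. R. McDonald, Join the shortest queue: stability and exact asymptotics, Ann. Appl. Probab. 11 (2001) 569--607.

\bibitem{F} S. Foss, Some open problems related to stability, arXiv:0909.0462.

\bibitem{FC} S. Foss and N. Chernova, On the stability of a partially accessible multi-station queue with state-dependent routing, Queueing Systems 29 (1998) 55--73.

\bibitem{FK1} S. Foss and D. Korshunov, Heavy tails in multi-server queue, Queueing Systems 52 (2006) 31--48.

\bibitem{FK2} S. Foss and D. Korshunov, On large delays in multi-server queues with heavy tails, Math. Oper. Res. 37 (2012) 201--218.

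\bibitem{FR} S. Foss and A. Richards, On sums of conditionally independent subexponential random variables, Math. Oper. Res. 35 (2010) 102--119.

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, Ann. Probab. 3 (1975) 100--118.

\bibitem{GG} D. Gamarnik and D. A. Goldberg, Steady-state GI/GI/n queue in the Halfin--Whitt regime, Ann. Appl. Probab. 23 (2013) 2382--2419.

\bibitem{K} J. F. C. Kingman, Two similar queues in parallel, Ann. Math. Statist. 32 (1961) 1314--1323.

\bibitem{LHS} Z. Li, M. Harchol-Balter and A. Scheller-Wolf, DynaSPLIT: strong tail-optimal scheduling for the M/G/n with heavy-tailed job sizes, arXiv:2610.17329.

\bibitem{RS} S. Resnick and G. Samorodnitsky, Activity periods of an infinite server queue and performance of certain heavy tailed fluid queues, Queueing Systems 33 (1999) 43--71.

\bibitem{SV} A. Scheller-Wolf and R. Vesilo, Structural interpretation and derivation of necessary and sufficient conditions for delay moments in FIFO multiserver queues, Queueing Systems 54 (2006) 221--232.

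\bibitem{W} W. Whitt, The impact of a heavy-tailed service-time distribution upon the M/GI/s waiting-time distribution, Queueing Systems 36 (2000) 71--87.

\bibitem{ZBM} B. Zwart, S. Borst and M. Mandjes, Exact asymptotics for fluid queues fed by multiple heavy-tailed on-off flows, Ann. Appl. Probab. 14 (2004) 903--957.

\end{thebibliography}
\end{document}
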